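\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Pk}{\mathcal P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ah}{\operatorname{ah}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\maxsp}{\operatorname{MaxSp}}
\newcommand{\limsupsp}{\operatorname{LimsupSp}}

\title{Where Hall rays begin in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a cusp of a complete finite volume Riemannian manifold with sectional
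curvature at most $-1$ and dimension $n\geq 3$, we prove that every number at
least $\min\{\frac12\log 3,\frac{\log 4n}{2n-4}\}$ is the asymptotic height
of a geodesic. This replaces the constant $6.8$ of Parkkonen and Paulin by one
which is less than $0.55$ and tends to $0$, the best possible limit, as
$n\to\infty$. The result holds for every horoball packing with dense centres,
and in this generality we prove that $\frac12\log 3$ is the optimal constant
in dimension $3$.
\footnote{{\bf AMS codes:} 53 C 22, 11 J 06, 53 D 25. {\bf Keywords:}
geodesics, negative curvature, horoballs, Hall ray, Brouwer degree.}
\end{abstract}

\section{Introduction}

Hall \cite{Hal} discovered that every large enough number is the asymptotic
height of a geodesic in the modular surface, and Freiman \cite{Fre} found
where this half-line begins. Such half-lines, called {\it Hall rays}, exist
for cusped hyperbolic surfaces by the works of Schmidt-Sheingorn \cite{SS} and
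Artigiani-Marchese-Ulcigrai \cite{AMU}. See \cite{RM} for surfaces with
variable curvature, \cite{Wei} for the dimension of the level sets, and
\cite{CWZ} for a higher rank analog. In dimension at least $3$, Parkkonen and
Paulin \cite{PP2} showed that negative curvature alone produces a Hall ray,
with a universal starting point, whose optimal value they left open. This
value is the subject of the present paper.

\medskip
Let $M$ be a complete connected finite volume Riemannian manifold with
sectional curvature at most $-1$ and dimension $n\geq 3$. Let $e$ be a cusp of
$M$, with maximal Margulis neighbourhood $V_e$. Thus $\partial V_e$ is
compact, and $V_e$ lifts to a union of horoballs with disjoint interiors. Let
$\height_e$ be the Busemann function of $e$ which vanishes on $\partial V_e$
and is positive inside $V_e$. As $\gamma$ ranges over the locally geodesic
lines of $M$, the numbers $\limsup_{t\to+\infty}\height_e(\gamma(t))$ form the
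spectrum $\limsupsp(M,e)$, and the numbers $\sup_{t\in\RR}\height_e(\gamma(t))$
form the spectrum $\maxsp(M,e)$. Define
$$
h_n=\min\Big\{\frac12\log 3\,,\;\frac{\log 4n}{2n-4}\Big\}\;.
$$

\begin{theo}\label{theo:manifold}
Both $\limsupsp(M,e)$ and $\maxsp(M,e)$ contain $[h_n,+\infty]$.
\end{theo}

The best previous intervals known to us are $[6.8,+\infty]$ and
$[4.2,+\infty]$ respectively \cite[Theo.~1.6, 1.2]{PP2}, whereas
$h_n\leq\frac12\log 3\approx 0.5493$. In no dimension can $h_n$ be replaced by
a negative number (see Section \ref{subsec:asymptotic}). Hence the optimal
constant in dimension $n$ tends to $0$ as $n\to\infty$.

\medskip
No group action is needed. Let $X$ be a complete simply connected Riemannian
manifold with sectional curvature at most $-1$ and dimension $n\geq 3$. For a
horoball $H$ in $X$, let $\beta_H$ be the signed distance to $\partial H$,
positive inside $H$. A {\it packing} is a family $\Pk$ of horoballs with
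pairwise disjoint interiors. We call it {\it dense} if the centres of its
elements are dense in $\partial_\infty X$. The {\it asymptotic height} of
$x\in\partial_\infty X$ is
$$
\ah(x)=\limsup_{t\to+\infty}\;\sup_{H\in\Pk}\beta_H(\gamma(t))\;,
$$
where $\gamma$ is any geodesic ray ending at $x$.

\begin{theo}\label{theo:packing}
For every dense packing in $X$ and every real number $h\geq h_n$, the points
with asymptotic height exactly $h$ are dense in $\partial_\infty X$. If
$X=\HH^n_\RR$, this also holds for every $h\geq\log\frac32$.
\end{theo}

The existence of such points is proved in \cite[Coro.~5.14]{PP2} for
$h\geq 6.7771\dots$ (the penetration heights used there are twice our
heights). Our next result says that $\frac12\log 3$ is the optimal universal
constant in that statement.

\begin{theo}\label{theo:sharp}
For every $h\in\;]0,\frac12\log 3[\,$, there exist a manifold $X$ as above, of
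dimension $3$ and with pinched curvature, a dense packing in $X$ and
$\epsilon>0$, such that no point of $\partial_\infty X$ has its asymptotic
height in $]h-\epsilon,h+\epsilon[\,$.
\end{theo}

These examples do not come from lattices. We do not know whether
$\frac12\log3$ remains optimal among finite volume $3$-manifolds, and we do
not claim that $h_n$ is optimal for a given $n\geq 4$.

\medskip
One may also prescribe a single penetration.

\begin{theo}\label{theo:once}
Let $H_0$ be an element of a packing in $X$, let $\xi_0\in\partial_\infty X$
be different from its centre, and let $h\geq\frac12\log 3$ be real. There
exists a geodesic line starting from $\xi_0$ on which the maximum of
$\beta_{H_0}$ is exactly $h$, and on which $\beta_H\leq\frac12\log 3$ for
every element $H$ of the packing that it meets after $H_0$.
\end{theo}

In \cite[Theo.~5.1]{PP2}, which allows more general obstacles and starting
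points, the corresponding constant is about $3.25$. Finally, here is an
arithmetic consequence, to be compared with the interval $[0,0.033]$ of
\cite[Theo.~1.7]{PP2}.

\begin{coro}\label{coro:bianchi}
Let $\mathcal I$ be a nonzero ideal in an order $\mathcal O$ of an imaginary
quadratic field $K$. Every element of $[0,\frac13]$ is equal, for some
$x\in\CC-K$, to
$$
c(x)=\liminf_{(p,q)\in\mathcal O\times\mathcal I,\;
\langle p,q\rangle=\mathcal O,\;|q|\to\infty}\;|q|^2\,\Big|x-\frac pq\Big|\;.
$$
\end{coro}

The construction of \cite{PP2} corrects a geodesic one horoball at a time. We
study instead the connected components of unions of shadows of horoballs.
Shadows were used to avoid horoballs in \cite{PP1}, and topological arguments
in dimension at least $3$ appear in \cite{Sch,PP2}. Colouring a cover and
absorbing small sets into larger ones are standard devices in the theory of
the Nagata dimension, see \cite{LS}.

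In Section \ref{sec:shadows}, we show that the shadows can be coloured with
$n-2$ colours so that each colour has small components. Section
\ref{sec:main} contains a degree argument which turns such a colouring into a
point with an exactly prescribed upper limit. Theorems \ref{theo:manifold},
\ref{theo:packing} and \ref{theo:once} are proved in Section
\ref{sec:prescribing}, Theorem \ref{theo:sharp} in Section \ref{sec:sharp},
and Corollary \ref{coro:bianchi} in Section \ref{sec:dioph}.

\section{On shadows of horoballs}\label{sec:shadows}

\subsection{Notations and background}

We refer to \cite{BH} for comparison geometry. Horoballs are closed. For a
horoball $B$, the map $\beta_B$ is concave and $1$-Lipschitz, and we write
$B[t]=\{\beta_B\geq t\}$ for $t\in\RR$. If $B,B'$ have disjoint interiors and
$t\geq0$, then $d(B[t],B'[t])\geq 2t$.

Fix a horoball $H_\infty$, with centre $\xi_0$, and let
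$\Omega=\partial_\infty X-\{\xi_0\}$, which is homeomorphic to $\RR^{n-1}$. We
call $e^{\beta_{H_\infty}}$ the {\it altitude}. For $x\in\Omega$, let
$\gamma_x$ be the geodesic line from $\xi_0$ to $x$, and let $(x,y)$ be its
point of altitude $y>0$. These coordinates generalize the upper halfspace
model.

The {\it size} $D$ of a horoball $B$ centred at $\xi\in\Omega$ is its maximal
altitude. We have $\beta_B(x,y)\leq\log(D/y)$, with equality if $x=\xi$. The
{\it shadow} $\Sh A$ of $A\subset X$ is the set of $x\in\Omega$ such that
$\gamma_x$ meets $A$. The map $\hh_B:\Omega\to[0,+\infty]$ defined by
$$
\hh_B(x)=\max\big\{0,\;\sup_{y>0}\beta_B(x,y)\big\}
$$
is continuous \cite[Lem.~3.3]{PP2}. For $y>0$ and $x,x'\in\Omega$, let
$$
\rho_y(x,x')=2y\,\sinh\tfrac12 d\big((x,y),(x',y)\big)\;.
$$

\begin{lemm}\label{lem:compar}
(1) The map $\rho_y$ is a distance inducing the topology of $\Omega$. If
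$u,u'\geq y$, then $\rho_u\leq\rho_y$ and
$$
\cosh d\big((x,u),(x',u')\big)\leq\frac{u^2+{u'}^2+\rho_y(x,x')^2}{2uu'}\;.
$$
(2) Let $B$ be a horoball with centre $\xi\in\Omega$ and size $D$. If
$(x,y)\in B$, then $\rho_y(x,\xi)\leq D/2$ and, for all $u\geq y$,
$$
e^{-\beta_B(x,u)}\leq\frac uD+\frac D{4u}\;,
$$
with strict inequality if $(x,y)$ is interior to $B$. In particular,
$\gamma_x$ enters $B$ at an altitude in $[D/2,D]$.
\end{lemm}

\begin{proof}
(1) The triangle with vertices $\xi_0,(x,y),(x',y)$ has a comparison triangle
with vertices $\infty,\,iy,\,\rho_y(x,x')+iy$ in the upper halfplane. This
gives the displayed inequality, and the case $u=u'$ gives $\rho_u\leq\rho_y$.
For the triangle inequality, we argue as for the visual distances of
\cite{Bou}. Place the comparison triangles for $x,x'$ and for $x',x''$ side by
side. The segment from $iy$ to $\rho_y(x,x')+\rho_y(x',x'')+iy$ crosses their
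common side, hence its length is at least $d((x,y),(x'',y))$, as required.
Lastly, $x\mapsto(x,y)$ is a homeomorphism onto a horosphere.

(2) Define $r\geq0$ by $e^{-\beta_B(x,y)}=(y^2+r^2)/(yD)$. Then
$r^2\leq y(D-y)\leq D^2/4$, the first inequality being strict for an interior
point. The triangle with vertices $\xi_0,\xi,(x,y)$ has a comparison triangle
with vertices $\infty,0,r+iy$. Hence $\rho_y(x,\xi)\leq r$ and
$e^{-\beta_B(x,u)}\leq(u^2+r^2)/(uD)$. For the last claim, take $u=D/2$ if
$y<D/2$.
\end{proof}

Let $\Pk$ be a packing whose elements centred in $\Omega$ have size at most
$1$, which is automatic if $H_\infty\in\Pk$. A compact subset of $X$ meets
only finitely many elements of $\Pk$, since these contain disjoint open unit
balls near it. By Lemma \ref{lem:compar} (2), for every $\epsilon>0$, only
finitely many elements have size at least $\epsilon$ and a shadow meeting a
given compact subset of $\Omega$. Furthermore, if $x\in\Omega$ is not a
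centre, then $\gamma_x$ eventually leaves each horoball, so that
\begin{equation}\label{eq:ah}
\max\{0,\ah(x)\}=\limsup_{H\in\Pk}\;\hh_H(x)\;,
\end{equation}
the upper limit being taken outside finite subsets. If $x$ is a centre, the
right hand side is $0$, while $\ah(x)=+\infty$.

\subsection{Clusters of shadows}

A {\it cluster} is a nonempty finite family $\C$ of horoballs centred in
$\Omega$ whose shadows have a connected intersection graph. We denote by
$\Sh\C$ the union of these shadows.

\begin{prop}\label{prop:cluster}
Let $\B$ be a family of horoballs centred in $\Omega$, with pairwise distances
at least $\log3$. Let $\C\subset\B$ be a cluster, and let $B$ be an element of
$\C$ of maximal size $D$.
\begin{enumerate}
\item[(a)] $\Sh\C$ is contained in the shadow of $B^+=B[-\frac12\log5]$, which
has size $\sqrt5\,D$.
\item[(b)] If $B'\in\B-\C$ has size at least $D$ and $x\in\Sh\C\cap\Sh B'$,
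then $\gamma_x$ enters $B'$ at an altitude at least $\frac52D$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the cardinality of $\C$. The possibly empty family
$\C-\{B\}$ splits into clusters $\C_i$, of maximal sizes $D_i\leq D$, and each
$\Sh\C_i$ meets $\Sh B$. By (a) for $\C_i$ and Lemma \ref{lem:compar},
\begin{equation}\label{eq:subcluster}
\operatorname{diam}_{\rho_y}\Sh\C_i\leq\sqrt5\,D_i\leq\frac{2y}{\sqrt5}
\qquad\text{for all } y\geq\tfrac52D_i\;.
\end{equation}

Let $x\in\Sh\C$. If $x\in\Sh B$, let $z=x$. Otherwise $x\in\Sh\C_i$ for some
$i$, and we choose $z\in\Sh\C_i\cap\Sh B$. Let $Q=(z,v)$ be the point where
$\gamma_z$ enters $B$. By (b) for $\C_i$ and \eqref{eq:subcluster}, we have
$\rho_v(x,z)\leq2v/\sqrt5$. Hence $Q'=(x,3v/\sqrt5)$ satisfies
$$
\cosh d(Q,Q')\leq\frac{1+\frac95+\frac45}{6/\sqrt5}=\frac3{\sqrt5}
=\cosh\big(\tfrac12\log5\big)\;.
$$
Therefore $Q'\in B^+$, which proves (a).

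Assume now that $\gamma_x$ enters $B'$ at $P=(x,u)$. Let $y=\min\{u,v\}$ and
$\kappa=\max\{u,v\}/y$. Applying (b) for $\C_i$ to both $B$ and $B'$, we get
$\rho_y(x,z)\leq2y/\sqrt5$. Since $d(P,Q)\geq\log3$,
$$
\frac53\leq\cosh d(P,Q)\leq\frac\kappa2+\frac9{10\,\kappa}\;.
$$
The right hand side is convex in $\kappa$ and less than $\frac53$ at
$\kappa=1$ and $\kappa=2$. Hence $\kappa>2$. As $u\geq D/2\geq v/2$, this
forces $u>2v\geq D$. In particular $P$ is above $Q'$, and Lemma
\ref{lem:compar} (2), applied to $Q'\in B^+$, gives
$$
3\leq e^{-\beta_B(P)}\leq\frac uD+\frac{5D}{4u}\;.
$$
Thus $u/D\notin\;]\frac12,\frac52[\,$. As $u>D$, this proves (b).
\end{proof}

\begin{lemm}\label{lem:realcluster}
In the upper halfspace model of $\HH^n_\RR$, let $\C$ be a cluster of
horoballs with pairwise distances at least $2\log\frac32$. If an element of
maximal size $D$ has centre $\xi$, then $|x-\xi|<D$ for all $x\in\Sh\C$.
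\end{lemm}

\begin{proof}
We use the same induction. The shadow of this element is the Euclidean ball of
centre $\xi$ and radius $D/2$. Let $\xi_i$ and $D_i=v^2D$, with $0<v\leq1$, be
the centre and size of a largest element of $\C_i$. Then
$\frac32vD\leq|\xi-\xi_i|<\frac D2+v^2D$, hence $v<\frac12$. So $\Sh\C_i$ lies
within distance $\frac D2+2D_i<D$ of $\xi$.
\end{proof}

\subsection{Colouring the shadows}

\begin{prop}\label{prop:colour}
Let $h$ be as in Theorem \ref{theo:packing}. Let $(B_j)_{j\in\NN}$ be
horoballs centred in $\Omega$, with sizes $D_j$ and pairwise distances at
least $2h$. There exist open sets $P_{j,c}$, for $1\leq c\leq n-2$, with
$\Sh\mathring B_j=\bigcup_cP_{j,c}$, such that for every $c$ and every
$\epsilon\leq\frac16$, each connected component of
$\bigcup_{j\,:\,D_j\leq\epsilon}P_{j,c}$ has $\rho_1$-diameter at most
$6\epsilon$.
\end{prop}

\begin{proof}
Two points in one component of a union of open sets lie in the union of a
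finite subfamily with connected intersection graph. Hence if
$h\geq\frac12\log3$, or if $X=\HH^n_\RR$ and $h\geq\log\frac32$, the two
previous results allow us to take $P_{j,1}=\Sh\mathring B_j$ and the other
sets empty.

Otherwise, $k=n-2\geq3$ and $2h\geq\frac1k\log4n$. Let $\lambda=2k+2$,
$q=\lambda^{1/k}\leq2$, and $y_i=q^{-i}$ for $i\in\ZZ$. We have
\begin{equation}\label{eq:numeric}
\log^2\lambda+q^2<\log^24n\;.
\end{equation}
Indeed, for $k=3$ this reads $\log^28+4<\log^220$. For $k\geq4$, it follows
from $4n>2\lambda$ and $q^2\leq\sqrt{10}<2\log2\,\log10$.

Define the {\it piece} of $B_j$ of index $i$ as the open set of $x\in\Omega$
such that $(x,y)\in\mathring B_j$ for some $y\in[y_i,qy_i]$ with $y\geq D_j/2$.
By Lemma \ref{lem:compar}, the pieces of $B_j$ cover $\Sh\mathring B_j$, and a
piece of index $i$ has $\rho_{qy_i}$-diameter at most $2qy_i$. Let $P_{j,c}$
be the union of the pieces of $B_j$ of index congruent to $c$ modulo $k$.

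Consider a finite family of nonempty pieces with congruent indices and
connected intersection graph, and let $i$ be its least index. We claim that
its union has $\rho_{qy_i}$-diameter at most $\lambda qy_i/k$. This implies
the result, since $\lambda q/k<6$, and $y_i\leq D_j$ whenever $B_j$ has a
nonempty piece of index $i$.

Remove the pieces of index $i$. The remaining ones split into connected
subfamilies with least indices at least $i+k$. By induction on the number of
pieces, the union of each subfamily has $\rho_{y_i}$-diameter at most
$qy_i/k$. If more than one piece was removed, then two of them meet each
other, or meet the union of a same subfamily. This gives $(x,y)\in B_j$ and
$(x',y')\in B_{j'}$ with $j\neq j'$, $y,y'\in[y_i,qy_i]$ and
$\rho_{y_i}(x,x')\leq qy_i/k$. By Lemma \ref{lem:compar} (1) and
\eqref{eq:numeric},
$$
\cosh d(B_j,B_{j'})\leq\cosh\log q+\frac{q^2}{2k^2}
\leq\cosh\frac{\sqrt{\log^2\lambda+q^2}}k<\cosh2h\;,
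$$
a contradiction. So only one piece was removed, and it meets every subfamily.
The diameter is hence at most $2qy_i+2qy_i/k=\lambda qy_i/k$.
\end{proof}

\section{The main construction}\label{sec:main}

This section is purely topological. Let $m\geq2$, let $V$ be a nonempty
bounded open subset of $\RR^m$, and let $(f_j)_{j\in\NN}$ be continuous real
functions on $\overline V$. Assume that
$V\cap\{f_j>0\}=\bigcup_{c=1}^{m-1}P_{j,c}$ with $P_{j,c}$ open, and write
$O^N_c=\bigcup_{j\geq N}P_{j,c}$. We make two assumptions.
\begin{enumerate}
\item[$(i)$] {\bf (Density)} For every $N$, the set $O^N=\bigcup_cO^N_c$ is
dense in $V$.
\item[$(ii)$] {\bf (Small components)} For every $c$, the diameters of the
components of $O^N_c$ tend uniformly to $0$ as $N\to\infty$.
\end{enumerate}

\begin{prop}\label{prop:main}
There exists $x\in\overline V$ such that $\limsup_{j\to\infty}f_j(x)=0$.
\end{prop}

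We will solve systems of $m$ equations. For $c\leq m-1$, the $c$-th equation
keeps the solutions out of the colour $c$. The last equation prescribes a
value of the $f_j$'s, and is renewed at each step.

\begin{lemm}\label{lem:avoid}
Let $g:\overline V\to\RR$ be continuous, let $\eta>0$, and let
$K\subset\overline V$ be compact, possibly empty. Assume that for some $N_0$,
a neighbourhood of $K$ contains no zero of $g$ lying in $O^{N_0}_c$. Then for
every large $N$, there exists a continuous $g'$ with $|g'-g|<\eta$, with
$g'=g$ on $K$, and without zero in $O^N_c$.
\end{lemm}

\begin{proof}
Let $r>0$ bound the diameters of the components of $O^N_c$, and let $E$ be the
union of those containing a zero of $g$. We may assume that $E\neq\emptyset$.
Define
$$
g'=g+d(\cdot,\RR^m-E)+\max\{0,-g\}\,\max\{0,1-d(\cdot,E)/r\}\;.
$$
Then $g'>0$ on $E$. On the other components, $d(\cdot,E)>0$, hence $g'$ has
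the sign of $g$. Moreover $|g'-g|\leq r+|g|$, and $g'=g$ except within
distance $2r$ of the zeros of $g$ in $O^N_c$. By $(ii)$, we may take $r$
arbitrarily small, and we conclude by uniform continuity.
\end{proof}

A triple $(W,\Phi,N)$ is called {\it good} if $W\subset V$ is open,
$\Phi:\overline V\to\RR^m$ is continuous without zero on $\partial W$, the
Brouwer degree $\deg(\Phi,W,0)$ is nonzero, and for every $c\leq m-1$ the
$c$-th coordinate of $\Phi$ has no zero in $O^N_c$.

\begin{lemm}\label{lem:step}
For every good triple $(W,\Phi,N)$ and every $\epsilon>0$, there exists a good
triple $(W',\Phi',N')$ with $W'\subset W$, $N'>N$ and
$0<\max_{N\leq j<N'}f_j<\epsilon$ on $W'$.
\end{lemm}

\begin{proof}
We use maximum norms. Write $\Phi=(\Psi,\phi)$ with $\phi$ real valued, and
choose $\delta>0$ such that $\|\Phi\|>4\delta$ on $\partial W$.

By Sard's theorem, there exists a smooth map $(\tilde\Psi,\tilde\phi)$, at
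distance less than $\delta$ from $(\Psi,\phi-3\delta)$ on $\overline V$,
having $0$ as a regular value. It has finitely many zeros in $\overline W$,
all in $W$, and the preimages in $\overline W$ of a small vector are given by
the local inverses at these zeros. By $(i)$, there are arbitrarily small
vectors whose preimages all lie in $O^N$. Subtracting such a vector, we may
assume that all the zeros in $\overline W$ lie in $O^N$. By compactness, there
exist $N_1>N$ and $\eta\in\;]0,\delta[$ such that, for $x\in\overline W$,
\begin{equation}\label{eq:target}
\tilde\phi(x)=0\ \text{ and }\ \|\tilde\Psi(x)\|\leq\eta
\quad\Longrightarrow\quad\max_{N\leq j<N_1}f_j(x)>0\;.
\end{equation}
Note that $2\delta<\phi-\tilde\phi<4\delta$.

Let $\Psi_1$ be a continuous pointwise convex combination of $\Psi$ and
$\tilde\Psi$, equal to $\Psi$ on $\{\phi\leq\delta\}$ and to $\tilde\Psi$ on
$\{\phi\geq2\delta\}$. Apply Lemma \ref{lem:avoid} to each coordinate of
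$\Psi_1$, with $K=\{\phi\leq0\}$. We get $N'\geq N_1$ and a map $\Psi'$, equal
to $\Psi$ on $K$, with $\|\Psi'-\Psi_1\|<\eta$, whose $c$-th coordinate has no
zero in $O^{N'}_c$. Let $f=\max_{N\leq j<N'}f_j$ and
$\bar\phi=(\phi+\tilde\phi)/2$.

The map $(\Psi',\bar\phi)$ is at distance less than $2\delta$ from $\Phi$,
hence has nonzero degree on $W$. Its zeros in $W$ belong to
$$
W_1=\{x\in W\;:\;\tilde\phi(x)<0<\phi(x)\}\;,
$$
so it has nonzero degree on $W_1$. Let $x\in\partial W_1$ be a zero of
$\Psi'$. Then $\|\Phi(x)\|<4\delta$, hence $x\in W$, and there are two cases.
\begin{itemize}
\item If $\phi(x)=0$, then $\bar\phi(x)<0$ and $\Psi(x)=0$. Hence
$x\notin O^N$ and $f(x)\leq0$.
\item If $\tilde\phi(x)=0$, then $\bar\phi(x)>0$ and $\phi(x)>2\delta$. Hence
$\|\tilde\Psi(x)\|<\eta$, and $f(x)>0$ by \eqref{eq:target}.
\end{itemize}
By compactness, there exists $a\in\;]0,\epsilon[$ such that $f-a$ has the sign
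of $\bar\phi$ at all these points. The linear homotopy from $(\Psi',\bar\phi)$
to $\Phi'=(\Psi',f-a)$ has no zero on $\partial W_1$. Therefore $\Phi'$ has
nonzero degree on $W_1$, and by excision on
$W'=\{x\in W_1:0<f(x)<\epsilon\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $x_0\in V$. Applying Lemma \ref{lem:avoid} with $K=\emptyset$ to the first
$m-1$ coordinates of $x\mapsto x-x_0$ gives a good triple with $W=V$. By Lemma
\ref{lem:step}, we obtain a decreasing sequence of nonempty open sets $W_i$
and integers $N_0<N_1<\cdots$ such that
$0<\max_{N_{i-1}\leq j<N_i}f_j<1/i$ on $W_i$. Any point of
$\bigcap_i\overline{W_i}$ is as required.
\end{proof}

\section{Prescribing the heights of geodesic lines}\label{sec:prescribing}

\subsection{Asymptotic and maximal heights}\label{subsec:asymptotic}

\begin{proof}[Proof of Theorem \ref{theo:packing}]
Take $H_\infty$ in the packing, identify $\Omega$ with $\RR^m$ where $m=n-1$,
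and let $V$ be any open ball in $\RR^m$. Let $(H_j)_{j\in\NN}$ be the other
horoballs of the packing whose shadows meet $\overline V$. Their sizes tend to
$0$. Let $f_j=\min\{\hh_{H_j}-h,1\}$, so that $\{f_j>0\}$ is the shadow of the
interior of $B_j=H_j[h]$.

Intersect with $V$ the sets given by Proposition \ref{prop:colour}. They
satisfy $(ii)$, since $\rho_1$ and the Euclidean distance are uniformly
equivalent on $\overline V$. They satisfy $(i)$, since $O^N$ contains all but
finitely many of the centres lying in $V$. By Proposition \ref{prop:main},
there exists $x\in\overline V$ with $\limsup_j\hh_{H_j}(x)=h$. As $h>0$, this
point is not a centre, and $\ah(x)=h$ by \eqref{eq:ah}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:manifold}]
The horoballs lifting $V_e$ form a packing in the universal cover of $M$. As
$M$ has finite volume, the limit set of its covering group is the whole sphere
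at infinity, hence this packing is dense. The lift of $\height_e$ equals
$\beta_H$ in each horoball $H$ of the packing, and is nonpositive elsewhere.
So for every real $h\geq h_n$, Theorem \ref{theo:packing} gives a locally
geodesic line $\gamma$ with $\limsup_{t\to+\infty}\height_e(\gamma(t))=h$.

Choose $t_i\to+\infty$ with $\height_e(\gamma(t_i))\to h$. The vectors
$\dot\gamma(t_i)$ stay in a compact set, and any of their accumulation points
defines a line of maximal height exactly $h$. A line converging to $e$ gives
the value $+\infty$.
\end{proof}

\noindent{\bf Remark.} Fix a cusped finite volume real hyperbolic
$n$-manifold. The finite elements of its two spectra are bounded below, since
every line meets a fixed compact set, and either returns to it at arbitrarily
large times or converges to a cusp. Multiplying the distances by $s\leq1$
keeps the curvature at most $-1$ and multiplies the spectra by $s$. Letting
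$s\to0$ shows that Theorem \ref{theo:manifold} fails for every negative
constant.

\subsection{A single penetration}

\begin{proof}[Proof of Theorem \ref{theo:once}]
Let $\xi$ be the centre and $D_0$ the size of $B_0=H_0[\frac12\log3]$. Let
$\B$ be the family of horoballs $H[\frac12\log3]$ centred in $\Omega$ and of
size at most $D_0$, for $H\neq H_0$ in the packing. If a line from $\xi_0$
meets $B_0$ and then $H[\frac12\log3]$, it enters the latter at an altitude at
most $D_0/3$, so that $H[\frac12\log3]\in\B$ by Lemma \ref{lem:compar} (2). It
hence suffices to show that $\Sigma=\{\hh_{H_0}=h\}$ is not covered by the
shadows of the interiors of the elements of $\B$.

Recall from \cite[proof of Prop.~3.7, Case (1)]{PP2} that $\Sigma$ is a
topological $(n-2)$-sphere separating $\xi$ from $\xi_0$, and that shadows of
horoballs are topological balls, hence have connected complements. If $\Sigma$
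were covered, then, being compact and connected, it would lie in $\Sh\C$ for
some cluster $\C\subset\B$. With the notation of Proposition
\ref{prop:cluster}, the shadow of $B^+$ would contain $\Sigma$, hence $\xi$.
By assertion (b), $D_0\geq\frac52D>\sqrt5\,D$. So $\gamma_\xi$ would meet
$B^+$ at a point of $B_0$, giving $d(B,B_0)\leq\frac12\log5<\log3$, a
contradiction.
\end{proof}

\section{Clouding the sky}\label{sec:sharp}

In this section we prove Theorem \ref{theo:sharp}. Below the height
$\frac12\log3$, shadows can cover a whole curve. We will arrange that the
boundary of each such chain of shadows is covered by two later chains.

Fix $h\in\;]0,\frac12\log3[$ and $\eta\in\;]0,\frac12[\,$. It suffices to
construct an example with curvature at most $\eta-1$, since multiplying its
distances by $\sqrt{1-\eta}$ proves the theorem for $h\sqrt{1-\eta}$.

We write $x=(a,b)\in\RR^2$, and consider on $\RR^2\times\;]0,+\infty[$ the
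complete metrics
$$
g_F=\frac{F(a,y)^2\,da^2+db^2+dy^2}{y^2}\;,
$$
where $F\geq1$ is smooth and $F=1$ for $y\geq1$. With $t=-\log y$, call $F$
{\it admissible} if $F_t\geq0$ and $F_{tt}+2F_t\geq-\eta F$. By the warped
product formulae, the coordinate planes diagonalize the curvature operator,
and have curvatures
$$
-1\,,\qquad-1-\frac{F_t}F\,,\qquad-1-\frac{F_{tt}+2F_t}F\;.
$$
So $g_F$ has curvature at most $\eta-1$ if $F$ is admissible. The vertical
lines are the geodesic lines from $\xi_0=\infty$, and $y$ is the altitude. The
interior of the horoball of centre $\xi\in\RR^2$ and size $D$ is the union,
increasing as $y\to0$, of the open balls of centre $(\xi,y)$ and radius
$\log(D/y)$. As $F\geq1$, it lies in the corresponding hyperbolic horoball:
its points $(x,y)$ satisfy
\begin{equation}\label{eq:euclid}
|x-\xi|^2+y^2\leq Dy\;.
\end{equation}

Fix a smooth nondecreasing $\theta:\RR\to[0,1]$, vanishing exactly on
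$]-\infty,0]$, equal to $1$ near $+\infty$, with $\theta''\geq-\eta\theta$.
(Take one which is convex near $0$, and dilate the variable.)

\subsection{A screen in dimension two}

\begin{lemm}\label{lem:screen}
There exist $h^+\in\;]h,\frac12\log3[\,$, $y_*\in\;]0,1[\,$, an admissible
$F_0$, periodic in $a$ and independent of $y$ for $y\leq y_*$, and a locally
finite periodic family $(a_j,D_j)_{j\in\ZZ}$ in $\RR\times[y_*,1]$, such that
the distance $d_0$ of $g_{F_0}$ on the surface $\{b=0\}$ satisfies:
\begin{enumerate}
\item[(1)] $d_0((a_j,y),(a_k,y))\geq\log(D_jD_k/y^2)$ for all $j\neq k$ and
$y>0$;
\item[(2)] for every $a\in\RR$, there exist $j$ and $y\in[y_*,1]$ such that
$$d_0((a,y),(a_j,y_*))\leq\log(D_j/y_*)-h^+\;.$$
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $h<h^+<h'<\frac12\log3$, then an integer $N\geq4$ and
$0<\tau<\min\{\frac12,h'-h^+\}$ such that $3(1-\tau)^2/(1+4/N)\geq e^{2h'}$.
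Given $r_0>0$, define for $0\leq i\leq N$
$$
\sigma_i=2i/N\,,\qquad R_i=(1+2\sigma_i)r_i\,,\qquad
r_i=R_{i-1}/\sigma_i\ \ (i\geq1)\;.
$$
Then $R_0=r_0$, $R_{i+1}=r_{i+1}+2R_i$ and $r_{i+1}\geq2r_i$.

An {\it interval of level $i$} has length $2r_i$. A {\it block} of level $0$
is an interval of level $0$. A block of level $i+1$ is an interval of level
$i+1$ with a block of level $i$ adjoined on each side, so it has length
$2R_{i+1}$. Tile $\RR$ by alternating intervals of level $N$ and blocks of
level $N-1$. Let $(I_j)_{j\in\ZZ}$ be the resulting intervals and $a_j$ their
midpoints. Every second interval has level $0$. If $I_k$ has level $l$, then
$a_k$ is at distance at least $R_l$ from every interval of higher level. It is
at distance at least $6r_l$ from the other midpoints of level $l$, since
$2R_l+2r_{l+1}\geq6r_l$ for $l<N$, and $2r_N+2R_{N-1}=6r_N$.

For $I_j$ of level $i$, let
$$
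y_j=\sqrt5\,r_i\,,\quad\Delta_j=\frac{6r_i}{\sqrt5}\,,\quad
D_j=e^{h'}\Delta_j\,,\quad E_j(a,y)=\frac{(a-a_j)^2+y^2}{y\,\Delta_j}\;.
$$
We take $r_0$ so small that all $D_j\leq1$. Note that $E_j\leq1$ on
$I_j\times\{y_j\}$. For each endpoint $p$ of an interval $I_j$ of positive
level, consider the strip $S_p=\{|a-p|\leq\tau r_0\}$, and write $y(p)=y_j$.
These strips are disjoint. Let
$$
F_0(a,y)=1+\sum_p\chi_p(a)\;\theta\big(\log(y(p)/y)\big)\;,
$$
where the smooth functions $\chi_p\geq0$ are supported in
$[p-\tau r_0,p+\tau r_0]$, are chosen periodically, and satisfy
$\theta(-\log(1-\tau))\int\chi_p\geq4$. Then $F_0$ is admissible, and every
path crossing $S_p$ below the altitude $(1-\tau)y(p)$ has length at least $4$.

(1) Each $\log E_j$ is a hyperbolic Busemann function, hence is $1$-Lipschitz
for $d_0$. If a path from $(a_j,y)$ to $(a_k,y)$ contains a subpath of length
$\ell$ from $z$ to $z'$, its length is therefore at least
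$\log(\Delta_j\Delta_k/y^2)+\log(E_j(z)E_k(z'))+\ell$. So it suffices to find
a subpath, possibly reduced to a point, with
\begin{equation}\label{eq:goal}
E_j(z)\,E_k(z')\,e^\ell\geq e^{2h'}\;.
\end{equation}
If $I_j$ and $I_k$ have the same level, then
$E_jE_k\geq(a_j-a_k)^2/(\Delta_j\Delta_k)\geq5$ everywhere, and we are done.

Assume that they have levels $i>l$. Let $p$ be the endpoint of $I_j$ facing
$I_k$, and $\sigma=R_l/r_i\leq\sigma_{l+1}\leq2$. The function
$u\mapsto(r_i^2+u^2)(R_l^2+u^2)/u^2$ increases for $u^2\geq r_iR_l$, hence for
$u\geq y_j$. On $S_p$, we have $|a-a_j|\geq(1-\tau)r_i$ and
$|a-a_k|\geq(1-\tau)R_l$. Thus, at the points of $S_p$ of altitude at least
$(1-\tau)y_j$,
$$
\frac{E_jE_k}{(1-\tau)^2}\geq\frac{R_l^2+5r_i^2}{6r_ir_l}
=\frac{(\sigma^2+5)(1+2\sigma_l)}{6\sigma}
\geq\frac{3(1+2\sigma_l)}{1+2\sigma}\geq\frac3{1+4/N}\;,
$$
where we used the identity
$$
(\sigma^2+5)(1+2\sigma)-18\sigma=(\sigma-1)^2(2\sigma+5)\;.
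$$
So \eqref{eq:goal} holds if the path contains such a point. Otherwise it
crosses $S_p$ along a subpath of length $\ell\geq4$. As $E_j,E_k\geq\frac13$
on $S_p$ and $e^4>27$, \eqref{eq:goal} holds again.

(2) Let $I'_j$ be $I_j$ shortened by $\tau r_0$ at both ends. For every $a$,
there exist $j$ and $a'\in I'_j$ with $d_0((a,y_j),(a',y_j))\leq\tau$. Indeed,
if $a$ is in no $I'_j$, then it is within $\tau r_0$ of an endpoint of some
$I_j$ of positive level, and $F_0=1$ along the horizontal segment of altitude
$y_j$ from $a$ to $I'_j$. The metric is hyperbolic above $I'_j$. Hence,
uniformly as $y_*\to0$,
$$
d_0((a',y_j),(a_j,y_*))\leq\log\frac{\Delta_jE_j(a',y_j)}{y_*}+o(1)
\leq\log\frac{D_j}{y_*}-h'+o(1)\;.
$$
As $h'-\tau>h^+$, every small enough $y_*$ is suitable.
\end{proof}

\subsection{Screens along graphs}

Let $h^*=(h+h^+)/2$ and $\delta=y_*(h^+-h)/8\leq y_*/8$. In this subsection,
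$F$ is any admissible function such that $F\geq F_0$, with equality for
$y\geq\delta^2$.

Call $\psi:\RR\to\RR$ {\it slow} if $|\psi(a)-\psi(a')|\leq\delta$ whenever
$|a-a'|\leq1$. The {\it screen} of $\psi$ is the family of horoballs $H_j$ for
$g_F$ with centres $(a_j,\psi(a_j))$ and sizes $D_j$. Let
$M_\psi=\max_j\hh_{H_j}$, which is continuous by local finiteness.

\begin{lemm}\label{lem:graph}
There exist $c>0$ and $C\geq1$, independent of $F$, such that the following
holds for every slow $\psi$.
\begin{enumerate}
\item[(1)] The screen of $\psi$ is a packing contained in $\{|b-\psi(a)|<1\}$.
\item[(2)] If $|b-\psi(a)|\leq3\delta$, then $M_\psi(a,b)\geq h^*$.
\item[(3)] There exist functions $\psi^\pm$ with
$3\delta\leq\pm(\psi^\pm-\psi)\leq1$ such that, for every
$0<\epsilon<\min\{h,h^*-h\}$,
\begin{align*}
|M_\psi(a,b)-h|\leq\epsilon&\ \Longrightarrow\
\min_\pm|b-\psi^\pm(a)|\leq\epsilon/c\;,\\
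|a-a'|\leq\epsilon/C&\ \Longrightarrow\
|\psi^\pm(a)-\psi^\pm(a')|\leq\epsilon/c\;.
\end{align*}
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Forgetting $b$ is $1$-Lipschitz from $g_F$ to $d_0$. Hence the interiors
are disjoint, by Lemma \ref{lem:screen} (1) and their description as unions of
balls. By \eqref{eq:euclid}, both $|a-a_j|$ and $|b-\psi(a_j)|$ are at most
$\frac12$ on $H_j$.

(2) Take $j,y$ as in Lemma \ref{lem:screen} (2). Then $|a-a_j|\leq\frac12$ by
\eqref{eq:euclid}, so that $(a,b,y)$ is within distance $4\delta/y_*$ of
$(a,\psi(a_j),y)$. The $d_0$-geodesic from $(a,y)$ to $(a_j,y_*)$ stays at
altitudes at least $y_*$, where $F=F_0$. Therefore
$\beta_{H_j}(a,b,y)\geq h^+-4\delta/y_*=h^*$.

(3) By symmetry, we only deal with $\psi^+$. We claim that if $M_\psi(a,b)>0$
and $b\geq\psi(a)+2\delta$, then
\begin{align}
M_\psi(a',b)&\geq M_\psi(a,b)-C\,|a-a'|&&\text{for all }a'\in\RR\;,
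\label{eq:lip}\\
M_\psi(a,b')&\geq M_\psi(a,b)+c\,(b-b')&&\text{for all }
b'\in[\psi(a)+\delta,b]\;.\label{eq:mono}
\end{align}
Indeed, choose $j$ and $P=(a,b,y)$ with $\beta_{H_j}(P)=M_\psi(a,b)$, and let
$b_j=\psi(a_j)\leq\psi(a)+\delta$. By \eqref{eq:euclid}, we have
$\delta\leq b-b_j\leq\frac12$ and $\delta^2\leq y\leq1$. Moving $P$ in the $a$
direction gives \eqref{eq:lip}, with $C=\delta^{-2}\max F_0$.

The plane through $P$ on which $a$ is constant is a hyperbolic plane. It is
convex, since the coordinate projection onto it is $1$-Lipschitz. The
reflection $b\mapsto2b_j-b$ is an isometry preserving $H_j$. The segment from
$P$ to its mirror image is an arc of circle in this plane, of length at least
$2\operatorname{arsinh}\delta$. As the curvature is at most $-\frac12$, the
value of $\beta_{H_j}$ at its midpoint $Q$ is at least $\beta_{H_j}(P)+c$,
where $c>0$ depends only on $\delta$. On $[Q,P]$, the arclength from $Q$ is a
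convex function of the second coordinate. So the point of $[Q,P]$ above $b'$
is at distance at least $\frac{b-b'}{b-b_j}\,d(P,Q)$ from $P$, and
\eqref{eq:mono} follows from the concavity of $\beta_{H_j}$.

Let $\psi^+(a)$ be the largest $b$ such that $M_\psi(a,b)\geq h$. By (1) and
(2), we have $3\delta\leq\psi^+-\psi\leq1$, and $M_\psi(a,\psi^+(a))=h$. If
$b\geq\psi(a)$ and $|M_\psi(a,b)-h|\leq\epsilon$, then $b>\psi(a)+3\delta$ by
(2), and \eqref{eq:mono} gives $|b-\psi^+(a)|\leq\epsilon/c$. If
$|a-a'|\leq\epsilon/C$, then $\psi^+(a)\geq\psi(a')+2\delta$, and
\eqref{eq:lip}, used in both directions, gives
$|M_\psi(a',\psi^+(a))-h|\leq\epsilon$. The second implication follows.
\end{proof}

\subsection{Iterating the screens}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Choose successively
\begin{itemize}
\item $\Lambda\geq\max\{1/\delta,4C^2\}$ such that
$\theta(\log(\delta^2\Lambda))=1$;
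\item $\epsilon$ as in Lemma \ref{lem:graph} (3), with
$\Lambda\epsilon/c\leq\delta$;
\item $L\geq C/\epsilon$.
\end{itemize}
Define
\begin{gather*}
F_1(a,y)=F_0(a,y)\big(1+(L-1)\,\theta(\log(\delta^2/y))\big)\,,\qquad
\alpha(a)=\Lambda\int_0^aF_1(u,1/\Lambda)\,du\;,\\
T(a,b,y)=(\alpha(a),\Lambda b,\Lambda y)\,,\qquad
F=\prod_{s\geq0}F_1\circ T^s\;.
\end{gather*}
The two factors of $F_1$ vary on disjoint ranges of $y$. The $s$-th factor of
$F$ equals $1$ for $y\geq\Lambda^{-s}$ and does not depend on $y$ for
$y\leq\Lambda^{-s-1}$. Hence $F$ is admissible, Lemma \ref{lem:graph} applies
to it, and $g_F$ has pinched curvature, as $F_1$ is periodic in $a$.

The map $T$ is a Riemannian isometry from $\{y\leq1/\Lambda\}$ onto
$\{y\leq1\}$. So $T^{-1}$ sends horoballs of size at most $1$ to horoballs,
preserving the heights inside them. It divides Euclidean distances by at least
$\Lambda$.

We define inductively families $\mathcal F_s=(\psi_i)_{i\in\ZZ}$ of slow
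functions with $\psi_{i+1}-\psi_i\geq3$. The family $\mathcal F_0$ consists of
the constants $3i$. Given $\mathcal F_s$, let $\mathcal F_{s+1}$ consist of
the functions $\Lambda\,f\circ\alpha^{-1}$, where $f$ is one of
$$
\psi_i^-\,,\qquad\psi_i^+\,,\qquad\tfrac12(\psi_i^++\psi_{i+1}^-)
\qquad(i\in\ZZ)\;.
$$
They are slow by Lemma \ref{lem:graph} (3), since $\alpha'\geq C/\epsilon$ and
$\Lambda\epsilon/c\leq\delta$. Their consecutive differences are at least
$\Lambda\min\{6\delta,\frac12\}\geq3$.

The {\it candidates of generation $s$} are the images by $T^{-s}$ of the
horoballs in the screens of the elements of $\mathcal F_s$. They form a
packing by Lemma \ref{lem:graph} (1), and a vertical line meets only finitely
many of them. They have three further properties.

\medskip
(A) {\it If $\hh_H(x)\geq h-\epsilon$ for a candidate $H$ of generation $s$,
then $\hh_{H'}(x)>h+\epsilon$ for a candidate $H'$ of generation $s$ or
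$s+1$.}

Indeed, $M_\psi(T^sx)\geq h-\epsilon$ for some $\psi\in\mathcal F_s$. If
$M_\psi(T^sx)\leq h+\epsilon$, then by Lemma \ref{lem:graph} (3), the point
$T^{s+1}x=(a,b)$ satisfies $|b-\psi'(a)|\leq\delta$ for some
$\psi'\in\mathcal F_{s+1}$. Lemma \ref{lem:graph} (2) concludes, as
$h^*>h+\epsilon$.

\medskip
(B) {\it The distance from any point of $\RR^2$ to the set of centres of
generation $s$ tends to $0$ as $s\to\infty$.}

Indeed, let $G_s$ be the supremum of the gaps, in the $b$ direction, between
the images by $T^{-s}$ of consecutive graphs of $\mathcal F_s$. Then $G_0=3$
and $G_{s+1}\leq\max\{2\Lambda^{-s},G_s/2\}$, so $G_s\to0$. Each of these
images carries a centre at each abscissa $\alpha^{-s}(a_j)$, and these
abscissae become dense.

\medskip
(C) {\it If a candidate $H$ of generation $s$ meets a candidate $H'$ of
generation $s'<s$, with centre $\xi'$, then every $x\in\Sh H$ satisfies
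$|x-\xi'|\leq2\Lambda^{-s/2}$ and $\hh_{H'}(x)\geq1$.}

Applying $T^{s'}$, we may assume that $s'=0$. By \eqref{eq:euclid}, a common
point $(x',y)$ satisfies $y\leq\Lambda^{-s}$, $|x'-\xi'|\leq\Lambda^{-s/2}$
and $|x-x'|\leq\Lambda^{-s}$. This gives the first inequality. Comparing
$(x,\delta^2)$ with $(\xi',\delta^2)$, we get
$$
\beta_{H'}(x,\delta^2)\geq\log(y_*/\delta^2)-2C/\sqrt\Lambda
\geq\log64-1\geq1\;.
$$

By induction on $s$, keep the candidates of generation $s$ which meet no
candidate kept in an earlier generation. The kept candidates form a packing
$\Pk$, which is dense by (B) and (C).

Assume that $|\ah(x)-h|<\epsilon$. Then $x$ belongs to $\RR^2$ and is not a
centre of $\Pk$. By \eqref{eq:ah} and (A), there are candidates $H$ of
arbitrarily large generation with $\hh_H(x)>h+\epsilon$. If infinitely many of
them are kept, then $\ah(x)\geq h+\epsilon$. Otherwise, (C) gives elements
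$H'$ of $\Pk$ with $\hh_{H'}(x)\geq1$ whose centres tend to $x$. There are
infinitely many of these, as $x$ is not a centre, hence
$\ah(x)\geq1>h+\epsilon$. Both cases are contradictory.
\end{proof}

\section{An application to Diophantine approximation}\label{sec:dioph}

\begin{proof}[Proof of Corollary \ref{coro:bianchi}]
Let $\Gamma$ be the group of matrices in ${\rm SL}_2(\mathcal O)$ with lower
left entry in $\mathcal I$, which is a lattice in ${\rm SL}_2(\CC)$. The orbit
of $H_\infty=\{y\geq1\}$ in $\HH^3_\RR$ consists of $H_\infty$ and of the
horoballs $H_{p/q}$ with centre $p/q$ and size $|q|^{-2}$, for $(p,q)$ as in
the statement with $q\neq0$. This is a packing, since nonzero elements of
$\mathcal O$ have modulus at least $1$, and it is dense, since $\Gamma$ is a
lattice. We have
$$
\sup_{y>0}\beta_{H_{p/q}}(x,y)=-\log\Big(2|q|^2\Big|x-\frac pq\Big|\Big)\;.
$$
For every real $h\geq\log\frac32$, Theorem \ref{theo:packing} and
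\eqref{eq:ah} hence give $x\in\CC$ with $c(x)=\frac12e^{-h}$. This $x$ is not
in $K$, because for $x\in K$ the nonzero values of $|qx-p|$ are bounded below.
We thus obtain every value in $]0,\frac13]$. The value $0$ is taken on a
residual set, by Baire's theorem.
\end{proof}

\end{document}
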